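\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pat}[2]{\operatorname{pat}(#1,#2)}
\newcommand{\inte}[1]{\operatorname{IP}(#1)}
\newcommand{\alt}[1]{\operatorname{AP}(#1)}
\newcommand{\zig}[1]{\operatorname{ZP}(#1)}

\title{The threshold for set families with a forbidden pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $A,B\subset[n]$, read $A\triangle B$ from left to right, writing $+$ for
an element of $A$ and $-$ for an element of $B$. A family is \emph{$P$-free} if
no two of its members produce the word $P$. Karpas and Long proved that if $P$
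has $d$ signs of each kind and $d<c\log\log n$, then $P$-free families have size
$o(2^n)$.

We show that such families have size $O(d^22^n/n)$. The conclusion therefore
holds for all $d=o(\sqrt n)$, which is the best possible range. The bound is
tight for each fixed $d$, and tight up to a factor logarithmic in $n/d^2$ in
general. We also locate the threshold of each individual pattern up to
logarithmic factors, determine the order of the extremal density for interval
and alternating patterns, and find patterns which force a superpolynomially
small density.
\end{abstract}

\section{Introduction}

Forbidding a single relation between pairs of sets often forces a family to be
very small. The theorems of Frankl and F\"uredi \cite{FF} and of Frankl and
R\"odl \cite{FR}, in which one intersection size is forbidden, are classical
examples. Karpas and Long \cite{KL} introduced a problem of this kind in which
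the order of the ground set matters.

A \emph{$d$-balanced pattern} is a word $P\in\{+,-\}^{2d}$ with $d$ signs of each
kind. We write $\pat AB=P$ if $A\triangle B=\{j_1<\dots<j_{2d}\}$ and $j_i\in A$
exactly when $P_i=+$. A family is \emph{$P$-free} if it contains no such pair
$A,B$. Let $\delta(n,k,P)$ be the largest density of a $P$-free subfamily of
$\binom{[n]}k$, and let $\delta(n,k,d)$ be the maximum of $\delta(n,k,P)$ over
all $d$-balanced $P$. By taking complements we may assume that $2k\le n$. The
main theorem of \cite{KL} states that
\[
\delta(n,k,d)\le (8d)^{5d}\,k^{-6d8^{-d}} .
\]
This tends to zero when $d<c\log\log k$, and we know of no later improvement. On
the other hand, it is shown in \cite{KL} that $\delta(2k,k,d)$ is bounded away
from zero when $d\ge c\sqrt k$. Karpas and Long asked for a better bound and a
longer range of $d$.

Our main result gives the whole range. Let $h_i$ be the number of $+$ signs
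minus the number of $-$ signs among $P_1,\dots,P_i$, so that $h_0=h_{2d}=0$. The
\emph{height} of $P$ is $H(P)=\max_i|h_i|$, which is at most $d$.

\begin{thm}\label{thm:general}
If $2k\le n$ and $P$ is $d$-balanced, then $\delta(n,k,P)\le 7000\,dH(P)/k$. In
particular,
\[
\delta(n,k,d)\le \frac{7000\,d^2}{k}.
\]
Likewise, every $P$-free family $\A\subset\Pow[n]$ has
$|\A|\le 7000\,dH(P)2^n/n$.
\end{thm}

Thus $\delta(2k,k,d)\to0$ if and only if $d=o(\sqrt k)$. Many patterns remain
unavoidable for much larger $d$. The relevant parameter is the \emph{quadratic
variation}
\[
V(P)=\max_{0\le i_0<\dots<i_t\le 2d}\ \sum_{s=1}^t(h_{i_s}-h_{i_{s-1}})^2 ,
\]
which determines the threshold of every pattern up to logarithmic factors.

\begin{thm}\label{thm:variation}
If $2k\le n$ and $P$ is $d$-balanced, then
$\delta(n,k,P)=O\big(V(P)\log^3(2d)/k\big)$. If $V(P)>16k\log(2k)$, then
$\delta(2k,k,P)\ge1-k^{-2}$.
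\end{thm}

The \emph{interval pattern} $\inte d$ is the word $+\cdots+-\cdots-$. For
$d=o(\sqrt k)$, the results of \cite{KL} place $\delta(2k,k,\inte d)$ between
$\Omega(\max\{1/(dk),d^2/k^{3/2}\})$ and $O(d^2/k)$. We find its order.

\begin{thm}\label{thm:interval}
For $1\le d\le\sqrt k$ we have
\[
\delta(2k,k,\inte d)=\Theta\Big(\frac dk+\frac{d^2}{k\log(2k/d^2)}\Big).
\]
\end{thm}

It follows that $\delta(2k,k,d)=\Theta_d(1/k)$ for each fixed $d$. For all
$d\le\sqrt k$, the bound on $\delta(2k,k,d)$ in Theorem \ref{thm:general} is
within a factor $O(\log(2k/d^2))$ of the truth.

For the \emph{alternating pattern} $\alt d=+-+-\cdots+-$, the bound in \cite{KL}
is $O(1/\log(k/d^2))$, and it is asked there how fast $d$ may grow with the
density still tending to zero. The answer is $d=o(k)$.

\begin{thm}\label{thm:alternating}
For $1\le d\le k$ we have $\delta(2k,k,\alt d)=\Theta(d/k)$.
\end{thm}

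Karpas and Long also asked whether some sequence of patterns forces a density of
$k^{-\omega(1)}$. Let the \emph{zigzag pattern} $\zig d$ consist of $d$ pairs of
signs which are alternately $+-$ and $-+$. Letting $d$ grow slowly in the next
theorem gives a positive answer.

\begin{thm}\label{thm:zigzag}
If $2k\le n$, then $\delta(n,k,\zig d)=O_d(k^{-d/8})$.
\end{thm}

We end this introduction with some related work. Unbalanced patterns were
studied by Long \cite{Long} and by Gerbner and Vizer \cite{GV}. It was observed
in \cite{KL} that a density theorem for fixed patterns would follow from a
positive answer to a question of Johnson and Talbot \cite{JT}, but Ellis, Ivan
and Leader \cite{EIL} have since answered that question negatively.

The general bound of \cite{KL} comes from an induction on $d$ which loses a
constant factor in the exponent at each step. We instead find the pattern along
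a walk in the family, fixing one sign at a time, so that the losses add up. The
walk is obtained by repeatedly deleting rightmost objects. This device is well
known for paths and trees in ordered and convex geometric graphs and hypergraphs;
see \cite{FJKMV,FKMV}. The proofs of Theorem \ref{thm:interval} and of our lower
bounds refine arguments from \cite{KL}.

\medskip
\noindent\textbf{Notation:} We write $\Pow[n]$ for the power set of
$[n]=\{1,\dots,n\}$, and $\delta^*(n,P)$ for the largest density of a $P$-free
subfamily of $\Pow[n]$. Logarithms are natural, and implied constants are
absolute unless a subscript indicates otherwise. We use two forms of Hoeffding's
inequality \cite{H}. For $t>0$, independent uniform signs $\epsilon_i=\pm1$ and
reals $c_i$,
\begin{equation}\label{eq:hoeffding}
\Prob\Big(\max_s\sum_{i\le s}c_i\epsilon_i\ge t\Big)\le
\exp\Big(-\frac{t^2}{2\sum_i c_i^2}\Big).
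\end{equation}
For a uniformly random $A\in\binom{[2k]}k$ and a nonempty $I\subset[2k]$,
\begin{equation}\label{eq:hyper}
\Prob\big(\big||A\cap I|-|I|/2\big|\ge t\big)\le2e^{-2t^2/|I|}.
\end{equation}

\section{General balanced patterns}

Here we prove Theorems \ref{thm:general} and \ref{thm:variation}. A variant of
the averaging argument in \cite[Proposition 2.1]{KL} lets us prove all our upper
bounds in the full cube.

\begin{prop}\label{prop:cube}
If $2k\le n$ and $P$ is balanced, then $\delta(n,k,P)\le\delta^*(k,P)$.
\end{prop}

\begin{proof}
Let $\A\subset\binom{[n]}k$ be $P$-free of density $\alpha$, and let
$0\le l\le k$. Choose disjoint $T,U\subset[n]$ of sizes $k$ and $k-l$ uniformly
at random. The family $\{A\in\binom Tl:A\cup U\in\A\}$ is $P$-free and has
expected density $\alpha$. Relabelling $T$ in increasing order, we obtain a
$P$-free subfamily of $\binom{[k]}l$ of density at least $\alpha$. As $P$ is
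balanced, the union of these families over all $l$ is $P$-free.
\end{proof}

The idea of the main lemma is as follows. Suppose that we have moved from one
member of $\A$ to another, and that the difference between them begins with
$P_1,\dots,P_i$. As the two sets have the same size, there must be $|h_i|$
further, provisional, differences. We keep these in a stack to the right of the
first $i$. To create the next sign we either add an element to the left end of
the stack or leave its leftmost element behind, and then we move the whole stack
to the right. The stack may be long, but it only needs to advance by about the
distance between two of its consecutive elements.

We now set this up precisely. Fix a $d$-balanced pattern $P$. Regard
$i\in[2d]$ as an opening bracket if $|h_i|>|h_{i-1}|$, and as a closing bracket
otherwise. Matching the brackets gives $d$ pairs $(s,s')$ with $s<s'$, which we
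call \emph{arcs}. The two ends of an arc have opposite signs in $P$. The arc is
\emph{positive} if $P_s=+$ and \emph{negative} otherwise. Let $v(i)$ be the arc
with an end at $i$, and for $0\le i\le 2d$ let
\[
O_i=\{\text{arcs }(s,s'):s\le i<s'\}.
\]
The set $O_i$ consists of $|h_i|$ nested arcs, all positive or all negative.
Also $O_0=O_{2d}=\emptyset$ and $O_{i-1}\triangle O_i=\{v(i)\}$.

Suppose that each arc $v$ is given a positive integer \emph{length} $L_v$, and put
$W=\sum_vL_v$. Let $J_v\subset[W]$ be the interval with $L_v$ elements whose
largest element is $W-\sum_wL_w$, the sum being over the arcs $w$ which strictly
enclose $v$. These intervals have two properties.
\begin{itemize}
\item[(a)] For each $i$, the intervals $J_v$ with $v\in O_i$ are pairwise
disjoint.
\item[(b)] For $1\le i<2d$, the set $J_{v(i)}\cup J_{v(i+1)}$ is an interval.
\end{itemize}
Property (a) is immediate. For (b), either the two arcs are equal, or one
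immediately encloses the other, or they are enclosed by the same arcs. The two
intervals are then equal, adjacent, or have the same largest element,
respectively.

For $X\subset[n]$ and a \emph{shift} $a\in\{0,\dots,n-W\}$, let
\[
U_v(X,a)=\begin{cases}(J_v+a)\cap X&\text{if $v$ is positive,}\\
(J_v+a)\setminus X&\text{if $v$ is negative,}\end{cases}
\]
and write $u_v=|U_v(X,a)|$. The pair $(X,a)$ is \emph{good} if $u_v\ge1$ for all
$v$ and
\begin{equation}\label{eq:good}
\prod_{v\in O_i}\frac{L_v-u_v+1}{u_v}\le8\qquad\text{for all }i .
\end{equation}
For uniformly random $X$, the probability that $(X,a)$ is good does not depend on
$a$ or on $n\ge W$. We call the lengths \emph{admissible} if this probability is
at least $1/2$.

\begin{lem}\label{lem:main}
If the lengths $L_v$ are admissible, then $\delta^*(n,P)\le272\,W/n$.
\end{lem}

\begin{proof}
We may assume that $n\ge2W$. Let $\A\subset\Pow[n]$ be $P$-free of density
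$\alpha$. A \emph{flag} is a triple $F=(X,a,(z_v))$, where $X\in\A$, the pair
$(X,a)$ is good, and $z_v\in U_v(X,a)$ for every arc $v$. Give this flag the
weight $\prod_v u_v^{-1}$. The flags belonging to a given good pair $(X,a)$ with
$X\in\A$ then have total weight $1$. For $0\le i\le2d$ define
\[
Y_i(F)=X\triangle\{z_v:v\in O_i\}.
\]
Thus $Y_0(F)=Y_{2d}(F)=X$. By (a) and the definition of $U_v$,
\begin{equation}\label{eq:step}
\begin{gathered}
\text{$Y_i(F)$ is obtained from $Y_{i-1}(F)$ by removing $z_{v(i)}$ if $P_i=+$,}\\
\text{and by adding the new element $z_{v(i)}$ if $P_i=-$.}
\end{gathered}
\end{equation}

\noindent\textbf{Claim:} For any $i$, $a$ and $Y\subset[n]$, the flags $F$ with
shift $a$ and $Y_i(F)=Y$ have total weight at most $8$.

\medskip
For such a flag and $v\in O_i$, property (a) gives
$U_v(Y,a)=U_v(X,a)\setminus\{z_v\}$. So $u_v=|U_v(Y,a)|+1$ is the same for all
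these flags, and $z_v$ is one of the $L_v-u_v+1$ elements of
$(J_v+a)\setminus U_v(Y,a)$. Once the $z_v$ with $v\in O_i$ are chosen, $X$ is
determined. Summing over the remaining $z_v$ then cancels the factors $u_v^{-1}$
with $v\notin O_i$. The total weight is therefore at most
$\prod_{v\in O_i}(L_v-u_v+1)/u_v$. If there is any such flag, this product is at
most $8$ by \eqref{eq:good}. This proves the claim.

\medskip
Put $g_i=L_{v(i)}+L_{v(i+1)}$ for $1\le i<2d$, so that $\sum_ig_i\le4W$. Write
$a(F)$ for the shift of $F$. Let $\F_{2d}$ be the set of all flags, and for
$i=2d-1,\dots,1$ let $\F_i$ consist of those $F\in\F_{i+1}$ for which some
$F'\in\F_{i+1}$ satisfies
\[
Y_i(F')=Y_i(F)\qquad\text{and}\qquad a(F')\ge a(F)+g_i .
\]
Among the flags in $\F_{i+1}$ with a given value of $Y_i$, let $a^*$ be the
largest shift. Those which are not in $\F_i$ have shifts in $(a^*-g_i,a^*]$, so
by the claim their weight is at most $8g_i$. Hence $\F_{i+1}\setminus\F_i$ has
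weight at most $8g_i2^n$, and $\F_{2d}\setminus\F_1$ has weight at most $32W2^n$.

We next show that $\F_1$ is empty. Otherwise there are flags $F_i\in\F_i$, for
$i\in[2d]$, such that $Y_i(F_{i+1})=Y_i(F_i)$ and $a(F_{i+1})\ge a(F_i)+g_i$
whenever $i<2d$. Let $j_i\in J_{v(i)}+a(F_i)$ be the element $z_{v(i)}$ of $F_i$.
By (b), any two elements of $J_{v(i)}\cup J_{v(i+1)}$ differ by less than $g_i$,
and so $j_1<j_2<\dots<j_{2d}$. Set $Z_0=Y_0(F_1)$ and $Z_i=Y_i(F_i)$ for
$i\in[2d]$. Then $Z_{i-1}=Y_{i-1}(F_i)$. By \eqref{eq:step}, we pass from
$Z_{i-1}$ to $Z_i$ by removing $j_i$ if $P_i=+$ and by adding $j_i$ if $P_i=-$.
Thus $\pat{Z_0}{Z_{2d}}=P$. But $Z_0,Z_{2d}\in\A$, a contradiction.

Let $G(X)$ be the number of shifts $a$ for which $(X,a)$ is good. We have shown
that
\begin{equation}\label{eq:total}
\sum_{X\in\A}G(X)\le32W2^n .
\end{equation}
There are $m=n-W+1\ge n/2$ shifts. For uniformly random $X\subset[n]$ we have
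$\E G\ge m/2$. Shifts which differ by at least $W$ are good independently, so the
variance of $G$ is at most $mW/2$. By Chebyshev's inequality,
$\Prob(G<m/4)\le8W/m$. Together with \eqref{eq:total} this gives
$\alpha\le8W/m+128W/m\le272W/n$.
\end{proof}

It remains to choose the lengths.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $H=H(P)$ and give every arc the length $L=24H$, so that $W=24dH$. By Lemma
\ref{lem:main} and Proposition \ref{prop:cube}, it is enough to show that these
lengths are admissible.

The interval $J_v$ now depends only on the number of arcs enclosing $v$. Call it
$K_s$ when this number is $s-1$. For uniformly random $X$, the numbers
$b_s=|X\cap(K_s+a)|$, $s\in[H]$, are independent with distribution
$\mathrm{Bin}(L,1/2)$. Each nonempty product in \eqref{eq:good} has the form
$\prod_{s\le t}(L-b_s+1)/b_s$ for some $t\le H$, or the same form with every $b_s$
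replaced by $L-b_s$. For $0\le b\le L$ put
\[
f(b)=(L+1)\Big(\frac1{b+1}+\frac3{(b+1)(b+2)}\Big)-1 .
\]
Then $f>0$, and $f(b)\ge(L-b+1)/b$ for $b\ge1$. The identities
$\frac{1}{b+1}\binom Lb=\frac1{L+1}\binom{L+1}{b+1}$ and
$\frac{1}{(b+1)(b+2)}\binom Lb=\frac1{(L+1)(L+2)}\binom{L+2}{b+2}$ give
$\E f(b_s)\le1+12/L$. Hence $(1+12/L)^{-t}\prod_{s\le t}f(b_s)$ is a nonnegative
supermartingale starting at $1$. Since $(1+12/L)^H\le\sqrt e$, the maximal
inequality for such supermartingales yields
\[
\Prob\Big(\max_{t\le H}\prod_{s\le t}f(b_s)>8\Big)\le\frac{\sqrt e}8<0.21 .
\]
The same holds with $L-b_s$ in place of $b_s$. Finally, some $b_s$ equals $0$ or
$L$ with probability at most $2H2^{-24H}<0.01$. So $(X,a)$ is good with
probability more than $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variation}]
For an arc $v=(s,s')$ let $r_v=\max_{s\le i<s'}|h_i-h_{s-1}|$, an integer in
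$[d]$. If $w$ strictly encloses $v$, then $r_w>r_v$. So the arcs with $r_v=r$ span
disjoint intervals, and there are at most $V(P)/r^2$ of them. Put $b=\log(8d)$
and $L_v=\lceil100b^2\rceil r_v$. Since $\sum_{r\le d}1/r\le b$, we have
\[
W=O\big(b^3V(P)\big)\qquad\text{and}\qquad
\sum_{v\in O_i}\frac1{L_v}\le\sigma:=\frac1{100b}\quad\text{for all }i .
\]
For the upper bound, it again suffices to check admissibility.

The variable $\xi_v=1-2u_v/L_v$ is the mean of $L_v$ independent uniform signs,
and by (a) the $\xi_v$ with $v\in O_i$ are independent. There are $d$ arcs and at
most $d$ distinct nonempty sets $O_i$. By \eqref{eq:hoeffding}, with probability
at least $1-3de^{-b}=5/8$ we have
\[
\xi_v^2\le 2b/L_v\quad\text{for all }v,\qquad
\sum_{v\in O_i}\xi_v\le\sqrt{2b\sigma}\quad\text{for all }i .
\]
In this case $|\xi_v|\le1/2$, so $u_v\ge1$ and
\[
\frac{L_v-u_v+1}{u_v}=1+\frac{2\xi_v+2/L_v}{1-\xi_v}
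\le\exp\Big(2\xi_v+4\xi_v^2+\frac4{L_v}\Big).
\]
Each product in \eqref{eq:good} is then at most
$\exp\big(2\sqrt{2b\sigma}+(8b+4)\sigma\big)<e$, as required.

For the lower bound let $n=2k$. Let $\T$ consist of the sets $A\in\binom{[n]}k$
such that $\big||A\cap I|-|I|/2\big|\le\sqrt{2|I|\log n}$ for every interval $I$.
By \eqref{eq:hyper}, $\T$ has density at least $1-2n^{-2}$. Suppose that
$A,B\in\T$ form the pattern $P$ at $j_1<\dots<j_{2d}$, and put $j_0=0$. For $i<i'$
and $I=(j_i,j_{i'}]$ we have
\[
(h_{i'}-h_i)^2=\big(|A\cap I|-|B\cap I|\big)^2\le8|I|\log n .
\]
Summing over disjoint intervals gives $V(P)\le8n\log n$. So $\T$ is $P$-free if
$V(P)>16k\log(2k)$.
\end{proof}

\section{Interval patterns}

This section contains the proof of Theorem \ref{thm:interval}. Throughout,
$d\le\sqrt k$ and $\lambda=\log(2k/d^2)\ge\log2$.

\subsection{Upper bound on $\delta(2k,k,\inte d)$}

As in \cite{KL}, we add $d$ elements to a random set inside one of many disjoint
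intervals. The gain comes from using shorter intervals.

Let $\A\subset\Pow[k]$ be $\inte d$-free of density $\alpha$, and let $\ell$ be
the least even integer with $\ell\ge4d+16d^2/\lambda$. By Proposition
\ref{prop:cube} it suffices to show that $\alpha=O(\ell/k)$, so we may assume
that $m=\lfloor k/\ell\rfloor\ge1$. Take disjoint intervals
$I_1,\dots,I_m\subset[k]$ of size $\ell$, and a uniformly random $Y\subset[k]$.
For each $i$ with $|I_i\setminus Y|\ge d$, form $X_i$ by adding to $Y$ a uniformly
random $d$-subset of $I_i\setminus Y$. Any two of the $X_i$ form the pattern
$\inte d$ in some order, so at most one of them lies in $\A$. For fixed $X$ we
have
\[
\Prob(X_i=X)=2^{-k}\rho(|X\cap I_i|),\qquad\text{where}\quad
\rho(u)=\binom ud\Big/\binom{\ell-u+d}d .
\]
Let $R_i(X)=\rho(|X\cap I_i|)$ if $|X\cap I_i|\le\ell/2+d$, and $R_i(X)=0$
otherwise. Then
\begin{equation}\label{eq:lym}
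\sum_{X\in\A}\sum_{i=1}^mR_i(X)\le2^k .
\end{equation}

For uniformly random $X$, the $R_i$ are independent. As
$\binom\ell u\rho(u)=\binom\ell{u-d}$, we have $\E R_i\ge1/2$. As $\rho$ is
nondecreasing and $\ell\ge4d$, we also have
\[
0\le R_i\le\rho(\ell/2+d)\le(1+4d/\ell)^d\le e^{\lambda/4}=O(m^{1/4}),
\]
where the last step uses $\ell=O(d^2)$. Chernoff's inequality now gives
\[
\Prob\Big(\sum_iR_i<m/4\Big)\le\exp\big(-me^{-\lambda/4}/16\big)=O(1/m).
\]
By \eqref{eq:lym}, $\alpha\le4/m+O(1/m)=O(\ell/k)$. \qed

\subsection{Lower bound on $\delta(2k,k,\inte d)$}

Let $n=2k$. Following \cite{GS,KL}, we use the sum $S(A)=\sum_{j\in A}j$.

\begin{lem}\label{lem:sum}
Let $\T\subset\binom{[n]}k$ and let $g\le G$ be positive integers. Suppose that
$g\le S(B)-S(A)\le G$ whenever $A,B\in\T$ and $\pat AB=P$. Then $\T$ has a
$P$-free subfamily of size at least $g|\T|/(2G)$.
\end{lem}

\begin{proof}
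Choose a block of $g$ consecutive residues modulo $2G$ uniformly at random, and
keep the sets whose sum lies in it. No two of their sums differ by a number in
$[g,G]$, and each set is kept with probability $g/(2G)$.
\end{proof}

If $\pat AB=\inte d$ and $A\triangle B=\{j_1<\dots<j_{2d}\}$, then
\begin{equation}\label{eq:sum}
S(B)-S(A)=\sum_{i=1}^d(j_{d+i}-j_i).
\end{equation}
This lies in $[d^2,dn]$, so Lemma \ref{lem:sum} gives
$\delta(n,k,\inte d)\ge d/(2n)$.

Now let $\ell=\lfloor cd^2/\lambda\rfloor$, where $c>0$ is a small absolute
constant. If $\ell\le d$ we are done, so assume that $\ell>d$. Then
$cd^2/(2\lambda)\le\ell\le k$. Split $[n]$ into at most $2n/\ell$ consecutive
blocks of size $\ell$, the last possibly smaller. Let $\T$ consist of the sets
$A\in\binom{[n]}k$ with $\big||A\cap I|-|I|/2\big|<d/12$ for every initial
segment $I$ of every block.

Let $A$ be uniformly random in $\binom{[n]}k$ and let $J$ be a block. Using
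$\binom Nj\le2^N/\sqrt N$ and $\binom{2k}k\ge4^k/(2\sqrt k)$, we see that
$A\cap J$ takes each value with probability at most $2\cdot2^{-|J|}$. By
\eqref{eq:hoeffding},
\[
\Prob(A\notin\T)\le\frac{2n}\ell\cdot4e^{-d^2/(72\ell)}
\le\frac{16\lambda}c\,e^{\lambda-\lambda/(72c)} .
\]
If $c$ is small enough, this is at most $1/2$ for all $\lambda\ge\log2$.

An interval $I$ with $|I|\le\ell$ meets at most two blocks, so
$\big||A\cap I|-|I|/2\big|<d/4$ for all $A\in\T$. Suppose that $A,B\in\T$ form
the pattern $\inte d$, and let $i\in[d]$. One of the intervals $[j_i,j_d]$ and
$[j_{d+1},j_{d+i}]$ contains more than $d/2$ elements of $A\triangle B$, all with
the same sign. This interval must have size greater than $\ell$, so
$j_{d+i}-j_i\ge\ell$. Hence \eqref{eq:sum} lies in $[d\ell,dn]$, and Lemma
\ref{lem:sum} gives
\[
\delta(n,k,\inte d)\ge\frac{\ell}{4n}=\Omega\Big(\frac{d^2}{k\lambda}\Big).
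\]
This proves Theorem \ref{thm:interval}. \qed

\section{Alternating and zigzag patterns}

\begin{proof}[Proof of Theorem \ref{thm:alternating}]
The pattern $\alt d$ has height $1$, so the upper bound is a case of Theorem
\ref{thm:general}. If $A,B\subset[2k]$ form this pattern at $j_1<\dots<j_{2d}$,
then $S(B)-S(A)=\sum_{i}(j_{2i}-j_{2i-1})$ lies in $[d,2k]$. Lemma \ref{lem:sum}
gives the lower bound $d/(4k)$.
\end{proof}

For zigzag patterns we need a lemma about grids. Order $[M]^2$
lexicographically. Each coordinate of a point of $([M]^2)^r$ has two entries. We
call the first \emph{coarse} and the second \emph{fine}.

\begin{lem}\label{lem:grid}
Let $d\ge1$ and $t=\lfloor d/4\rfloor$. There are $r$ and $C$, depending only on
$d$, such that the following holds for all $M$. Every
$X\subset\Omega=([M]^2)^r$ of density greater than $CM^{-t-1}$ contains points
$x,y$ which differ in exactly $d$ coordinates $i_1<\dots<i_d$, with
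$x_{i_s}<y_{i_s}$ for odd $s$ and $x_{i_s}>y_{i_s}$ for even $s$.
\end{lem}

\begin{proof}
Put $q=(d+1)(t+1)^2$ and $\eta=1/(4dq2^q)$. By Ramsey's theorem we can choose $r$
so that every colouring of $\binom{[r]}{t+1}$ with $2^{t+1}$ colours has a
monochromatic set of size $q$. Let $C=2d(t+1)\eta^{-r2^r}$. We will use the
following observation twice: if no two distinct points of a set agree outside some
fixed $t+1$ entries, then the set has density at most $M^{-t-1}$.

For $j\in S\in\binom{[r]}{t+1}$, call a subset of $\Omega$
\emph{$(S,j)$-rigid} if any two of its points which agree outside the fine
entries of $S$ also agree in coordinate $j$. This property passes to subsets.
Start with $X$. Whenever, for some $(S,j)$, the current set is not $(S,j)$-rigid
but has an $(S,j)$-rigid subset of relative size at least $\eta$, pass to that
subset. This happens at most once for each pair $(S,j)$. We end with a set $X_0$
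of density greater than $2d(t+1)M^{-t-1}$. For each $(S,j)$, either $X_0$ is
$(S,j)$-rigid or all its $(S,j)$-rigid subsets have size less than $\eta|X_0|$.

Colour $S$ by the set of $p\in[t+1]$ such that $X_0$ is $(S,j)$-rigid when $j$ is
the $p$th element of $S$. Let $R$ be a monochromatic set of size $q$. We claim
that its colour is empty. Suppose that the colour contains $p$. Choose $t+1$
consecutive elements of $R$, with at least $t$ elements of $R$ on each side. By
the observation, two distinct points of $X_0$ differ only in the fine entries of
these coordinates. Let $U\neq\emptyset$ be the set of coordinates in which they
differ. Extend $U$ to a set $S\in\binom R{t+1}$ by adding
$\min\{p-1,\,t+1-|U|\}$ elements to the left of $U$ and the rest to its right.
The $p$th element of $S$ then lies in $U$, which contradicts rigidity.

Mark $t(t+1)$ elements of $R$, leaving at least $d$ unmarked elements of $R$ in
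each gap, including at the two ends. Divide the marked elements into $t$ groups of
size $t+1$. We consider two kinds of move from one point to another.
\begin{itemize}
\item A \emph{coarse move} in a given group changes at least one coarse entry of
the group, and nothing outside the coarse entries of the group.
\item A \emph{fine move}, for given $j\in S\in\binom R{t+1}$ and a given direction
(up or down), changes the fine entry of $j$ in that direction, and nothing outside
the fine entries of $S$.
\end{itemize}
Let $X_{s+1}$ be the set of points of $X_s$ from which there is a move into $X_s$
of every one of these types. The points of $X_s$ which lack a given type of fine
move form an $(S,j)$-rigid set, so there are fewer than $\eta|X_0|$ of them. By
the observation, at most $M^{-t-1}|\Omega|$ points lack a given type of coarse
move. Therefore
\[
|X_0\setminus X_d|\le d\big(2q2^q\eta|X_0|+tM^{-t-1}|\Omega|\big)<|X_0| .
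\]
Choose $x\in X_d$. Starting from $x$, we can make $d$ successive moves inside $X$,
choosing their types as we go.

First make coarse moves in distinct groups until the set $T$ of changed
coordinates has size at least $t$. Then $|T|\le2t\le d/2$, so the sequence of
directions in which these coordinates have changed is a subsequence of the
alternating sequence (up, down, up, \dots) of length $d$. Using unmarked elements,
extend $T$ to a set $D\subset R$ of size $d$ in which the elements of $T$ occupy
the positions of this subsequence. Fix $T_0\subset T$ with $|T_0|=t$. For each
$j\in D\setminus T$ in turn, make a fine move with $S=T_0\cup\{j\}$, in the
direction required at $j$. Apart from coordinate $j$, this changes only fine
entries in $T$, where the comparison with $x$ is already decided by the coarse
entries. Every move changes a new coordinate of $D$, so we use at most $d$ moves.
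The final point is the required $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zigzag}]
Take $t,r,C$ from Lemma \ref{lem:grid}. We may assume that $k$ is large in terms of
$d$. Let $\A\subset\Pow[k]$ be $\zig d$-free of density $\alpha$. Take
consecutive disjoint intervals $I_1,\dots,I_r\subset[k]$ of size
$\ell=\lfloor k/r\rfloor$, and put $M=\lfloor\sqrt{\ell/3}\rfloor$.

Choose $Y\subset[k]$ uniformly at random, and stop if $|I_i\setminus Y|<M^2$ for
some $i$. Otherwise choose independent uniformly random sets
$Z_i\subset I_i\setminus Y$ of size $M^2$, and identify each with $[M]^2$ in
increasing order. For $x\in\prod_iZ_i$ let $A_x=Y\cup\{x_1,\dots,x_r\}$. Points
$x,y$ as in Lemma \ref{lem:grid} satisfy $\pat{A_x}{A_y}=\zig d$. So if we finally
choose $x$ uniformly at random, the probability that the experiment produces a set
$A_x\in\A$ is at most $CM^{-t-1}$.

On the other hand, suppose that a set $A$ has $u_i=|A\cap I_i|\in[\ell/3,2\ell/3]$
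for all $i$. The experiment produces $A$ with probability
$2^{-k}\prod_iu_i/(\ell-u_i+1)\ge2^{-k}3^{-r}$. By \eqref{eq:hoeffding}, the
remaining sets have density at most $2re^{-\ell/18}$. Hence
\[
\alpha\le3^rCM^{-t-1}+2re^{-\ell/18}=O_d\big(k^{-(t+1)/2}\big).
\]
As $t+1>d/4$, Proposition \ref{prop:cube} gives the theorem.
\end{proof}

\section{Concluding remarks and open problems}

For $d\le\sqrt k$, Theorems \ref{thm:general} and \ref{thm:interval} give
\[
c\Big(\frac dk+\frac{d^2}{k\log(2k/d^2)}\Big)\le\delta(2k,k,d)\le\frac{7000\,d^2}k
\]
for some absolute constant $c>0$. The two sides have the same order when $d$ or
$k/d^2$ is bounded. We have not closed the logarithmic gap between them in
general. The lower bound is the true order for interval patterns, so the question
is whether some other pattern is substantially easier to avoid. It would also be
good to know which logarithmic factors are needed in Theorem \ref{thm:variation}.

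The exponent in Theorem \ref{thm:zigzag} is correct up to a constant factor, by a
construction of Graham and Sloane \cite{GS}. Let $d\le k$, choose a prime
$2k<p<4k$, and partition $\binom{[2k]}k$ according to the residues of
$\sum_{j\in A}j^s$ modulo $p$ for $s\in[d]$. By Newton's identities, no class
contains sets with $|A\triangle B|=2d$. Thus $\delta(2k,k,P)\ge(4k)^{-d}$ for
every $d$-balanced $P$. For fixed $d$, the smallest extremal density therefore
lies between $\Omega_d(k^{-d})$ and $O_d(k^{-d/8})$. What is the correct exponent,
and does $\zig d$ attain it?

\end{document}
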